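\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\HH}{\mathcal H}
\newcommand{\xx}{\mathbf{x}}
\allowdisplaybreaks

\begin{document}

\title[Primitive equations with discontinuous data: a short proof]
{A short proof of existence and uniqueness of weak solutions to the viscous
primitive equations with discontinuous initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Titi on global existence and
uniqueness of weak solutions to the three-dimensional viscous primitive
equations, for initial data that are small $L^\infty$ perturbations of
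functions with a square integrable vertical derivative. The bounded part of
the solution is defined by a transport-diffusion equation with no pressure
term, so its $L^\infty$ estimate is the maximum principle. The pressure is
left to the other part, where it disappears on differentiating in the
vertical direction. No $L^q$ estimate, pressure estimate or Moser iteration
is needed, and the growth factor in the original $L^\infty$ bound is replaced
by one. One further energy estimate removes the smallness assumption.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The primitive equations describe large-scale motions of the ocean and the
atmosphere. They arise when the aspect ratio of the fluid layer tends to zero
and the vertical momentum equation reduces to the hydrostatic balance; see
Az\'erad--Guill\'en \cite{AG} and Pedlosky \cite{PED}. In the isothermal case
they read
\begin{gather}
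\partial_tv+(v\cdot\nabla_H)v+w\partial_zv+\nabla_Hp(\xx^H,t)-\Delta v
+f_0k\times v=0,\label{main1}\\
\nabla_H\cdot v+\partial_zw=0.\label{main2}
\end{gather}
Here $\xx=(\xx^H,z)$, $\nabla_H=(\partial_1,\partial_2)$, $v=(v^1,v^2)$ and
$w$ are the horizontal and vertical velocities, $p$ is the pressure,
$f_0\in\mathbb R$ is the Coriolis parameter, and $k\times v=(-v^2,v^1)$.

Global weak solutions were constructed by Lions--Temam--Wang \cite{LTW}, and
global strong solutions by Cao--Titi \cite{CT}; see also Kobelkov \cite{KOB}
and Kukavica--Ziane \cite{KZ}. Weak solutions are unique when the initial data
have a square integrable vertical derivative (the $z$-weak solutions of Bresch
et al.\ \cite{BGMR}, Tachim Medjo \cite{TM} and Ju \cite{JU}), and when the
data are continuous (Kukavica--Pei--Rusin--Ziane \cite{KPRZ}). Li--Titi
\cite{LT} unified the two cases and allowed small discontinuities. The aim of
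this paper is to give a short proof of their result.

Among later works, Giga et al.\ \cite{GGHHK} constructed mild solutions for
data in $L^\infty_HL^1_z$ with a small discontinuous part, and Binz--Iida
\cite{BI} obtained a uniqueness criterion in anisotropic Besov spaces, using
the regularity theory of \cite{LT}. Recently Li--Liu--Titi--Wang proved that
weak solutions are always unique in two dimensions \cite{LLTW2}, and that in
three dimensions uniqueness can fail for $L^q$ data with $q<4$ \cite{LLTW3}.
In \cite{LLTW3} they also announce a companion paper proving uniqueness for
all $L^4$ data.

We use the setting of \cite{LT}. Let $M=(0,1)^2$ and $\Omega=M\times(-h,h)$.
We regard $\Omega$ as a torus, so all function spaces are periodic, and impose
\begin{equation}\label{bc}
v\text{ is even in }z,\qquad w\text{ is odd in }z,\qquad v|_{t=0}=v_0.
\end{equation}
This corresponds to a layer $-h<z<0$ with impermeable, stress-free walls. We
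write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $(\cdot,\cdot)$ for the
inner product of $L^2(\Omega)$, and set
\[
\HH=\Big\{v\in L^2(\Omega)\ \Big|\ v\text{ is even in }z,\ \
\nabla_H\cdot\int_{-h}^hv\,dz=0\Big\}.
\]
For $v\in H^1\cap\HH$, the vertical velocity and the full velocity are
\[
w[v]=-\int_{-h}^z\nabla_H\cdot v\,d\xi,\qquad u[v]=(v,w[v]).
\]
The function $w[v]$ is odd in $z$ and vanishes at $z=\pm h$, and $u[v]$ is
divergence free. The following is the definition used in \cite{LT}, with the
Coriolis term written out.

\begin{definition}\label{def}
Let $v_0\in\HH$. A global weak solution to \eqref{main1}--\eqref{bc} is a
function $v$ with the following properties.

(i) $v\in C([0,\infty);L^2_w)\cap L^2_{\rm loc}([0,\infty);H^1\cap\HH)$, where
$L^2_w$ is $L^2$ with its weak topology.

(ii) For all $\varphi\in C([0,\infty);C^1\cap\HH)\cap C^1([0,\infty);C(\Omega))$
that vanish for large $t$,
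\[
\int_0^\infty\!\!\int_\Omega\big[-v\cdot\partial_t\varphi+\nabla v:\nabla\varphi
+\big((u[v]\cdot\nabla)v+f_0k\times v\big)\cdot\varphi\big]\,d\xx\,dt
=(v_0,\varphi(0)).
\]

(iii) $\frac12\frac d{dt}\|v\|_2^2+\|\nabla v\|_2^2\le0$ in
$\mathcal D'((0,\infty))$.

(iv) $\frac12\|v(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\,d\tau\le\frac12\|v_0\|_2^2$
for a.e.\ $t>0$.
\end{definition}

The first theorem is the conditional uniqueness result
\cite[Theorem 1.1]{LT}.

\begin{theorem}\label{thm1}
There is $\varepsilon_0>0$, depending only on $h$, with the following
property. Let $v$ be a global weak solution such that, for some $T>0$,
\begin{equation}\label{dec}
\begin{gathered}
v=\bar v+V\quad\text{on }\Omega\times(0,T),\\
\partial_z\bar v\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad
V\in L^\infty(\Omega\times(0,T)).
\end{gathered}
\end{equation}
If $|V|\le\varepsilon_0$ a.e., then $v$ is the only global weak solution with
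its initial data.
\end{theorem}

It does not matter whether $\partial_z\bar v$ in \eqref{dec} is taken on the
torus or only inside $\Omega$: replacing $\bar v$ and $V$ by their even parts
makes $\bar v$ periodic in $z$ and increases no norm.

Like \cite{LT}, we use the relative energy method of Serrin \cite{SER} and
restart the solution from a time at which it lies in $H^1$. In \cite{LT} one
first proves weak-strong uniqueness, deduces smoothness for $t>0$, and then
makes a second comparison. Here we compare the two weak solutions directly and
only once. Weak-strong uniqueness is the case $V=0$.

The main theorem is the following.

\begin{theorem}\label{thmain}
Let $v_0=\bar v_0+V_0$, where $\bar v_0\in\HH$, $\partial_z\bar v_0\in L^2$ and
$V_0\in L^\infty\cap\HH$.

(i) There is a global weak solution $v=\bar v+V$ to \eqref{main1}--\eqref{bc}
such that
\begin{gather*}
\partial_z\bar v\in L^\infty_{\rm loc}([0,\infty);L^2)\cap
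L^2_{\rm loc}([0,\infty);H^1),\\
\|V(t)\|_\infty\le\|V_0\|_\infty\quad\text{for all }t\ge0.
\end{gather*}

(ii) If $\|V_0\|_\infty\le\varepsilon_0$, with $\varepsilon_0$ as in Theorem
\ref{thm1}, then this weak solution is unique.
\end{theorem}

This contains \cite[Theorem 1.2]{LT}. There it is also assumed that
$\bar v_0\in L^6$, the bound in (i) is
$\sup_{0<s<t}\|V(s)\|_\infty\le\mu(t)\|V_0\|_\infty$ with
\[
\mu(t)=C_0(1+\|v_0\|_4)^{40}(t+1)^2\exp\{C_0e^{2t}(t+1)(1+\|v_0\|_4)^4\}
\]
for some $C_0=C_0(h)$, and the condition in (ii) is
$\mu(0)\|V_0\|_\infty\le\varepsilon_0/2$. Taking $C_0=1$ gives $\mu\ge1$, so
both statements follow from Theorem \ref{thmain}.

The idea of splitting off a small bounded part is due to \cite{KPRZ}, and that
of letting it solve a linear problem driven by the full velocity is due to
\cite{LT}. In \cite{LT} the part $V$ is kept in $\HH$, and so it has a pressure
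of its own. Bounding $V$ is then the hardest step: it takes $L^q$ estimates for
$v$ from \cite{CLT}, elliptic estimates for that pressure, and a Moser
iteration. Our observation is that $V$ need not stay in $\HH$. We define it by
\[
\partial_tV+(u[v]\cdot\nabla)V-\Delta V+f_0k\times V=0,\qquad V|_{t=0}=V_0,
\]
and the bound on $V$ becomes the maximum principle. The whole pressure goes to
$\bar v=v-V$. This costs nothing, because only $\partial_z\bar v$ has to be
estimated and $\partial_zp=0$. Moreover, the estimate is needed only for a
short time, after which $v$ is a strong solution. It follows the pattern of the
estimates for $z$-weak solutions in \cite{BGMR,TM,JU}; for $V_0=0$, the $L^6$
assumption was already removed in \cite{JU}.

The last section, which is not needed for Theorems \ref{thm1} and
\ref{thmain}, shows that the same tools give more.

\begin{theorem}\label{thm3}
Theorem \ref{thm1} and Theorem \ref{thmain}(ii) remain true without the
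smallness assumptions on $V$ and $V_0$. In particular, every
$v_0\in L^\infty\cap\HH$ gives rise to exactly one global weak solution.
\end{theorem}

For data in $L^4$, this uniqueness is covered by the result announced in
\cite{LLTW3}, and we claim no priority for it. We have not seen the proof of
that result and do not use it.

Section \ref{sec2} contains two elementary lemmas and the global existence
theorem for $H^1$ data. That theorem, on which \cite{LT} also relies, is the
only result on the primitive equations that we quote. Theorem \ref{thm1} is
proved in section \ref{sec3}, the a priori estimates in section \ref{sec4},
Theorem \ref{thmain} in section \ref{sec5}, and Theorem \ref{thm3} in section
\ref{sec6}.

\section{Preliminaries}\label{sec2}

Constants $C$, $C_1$, $C_2$ depend only on $h$; any further dependence is
shown by a subscript. Let $\|\cdot\|_{r,q}$ be the norm of
$L^{r,q}:=L^r(M;L^q(-h,h))$, and let $Z$ be the space with norm
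$\|f\|_Z=\|f\|_{4,2}+\|\partial_zf\|_{4,2}$. The next inequalities are
standard.

\begin{lemma}\label{lem1}
For $r\in\{2,4\}$ and $a\in H^1\cap\HH$,
\begin{align}
\|f\|_{4,2}^2&\le C\|f\|_2\|f\|_{H^1},\label{lad}\\
\|f\|_{r,\infty}^2&\le C\|f\|_{r,2}\big(\|f\|_{r,2}+\|\partial_zf\|_{r,2}\big),
\label{agm}\\
\|w[a]\|_{2,\infty}&\le C\|\nabla a\|_2.\label{west}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{lad}, apply the two-dimensional Ladyzhenskaya inequality to the
function $\xx^H\mapsto\|f(\xx^H,\cdot)\|_{L^2(-h,h)}$, whose gradient is
bounded by $\|\nabla_Hf(\xx^H,\cdot)\|_{L^2(-h,h)}$. The other two follow by
H\"older's inequality from
\[
\sup_z|f|^2\le\int_{-h}^h\Big(\frac{|f|^2}{2h}+2|f||\partial_zf|\Big)dz,\qquad
\sup_z|w[a]|\le\int_{-h}^h|\nabla_H\cdot a|\,dz.\qedhere
\]
\end{proof}

For $a\in H^1\cap\HH$ and $c\in H^1$, define the iterated integral
\[
b(a,c,\phi)=\int_M\Big(\int_{-h}^h(u[a]\cdot\nabla)c\cdot\phi\,dz\Big)d\xx^H.
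\]
Since $u[a]\in L^2$ is divergence free,
\begin{equation}\label{anti}
b(a,c,\phi)=-b(a,\phi,c)\quad\text{if }c,\phi\in H^1
\text{ and one of them is }C^1.
\end{equation}

\begin{lemma}\label{lem2}
The integral $b(a,c,\phi)$ is defined for $\phi\in L^\infty+Z$, and
\begin{align}
|b(a,c,\phi)|&\le\|u[a]\|_2\|\nabla c\|_2\|\phi\|_\infty
\le C_1\|a\|_{H^1}\|\nabla c\|_2\|\phi\|_\infty,\label{binf}\\
|b(a,c,\phi)|&\le C\big(\|a\|_{4,2}\|\nabla c\|_2
+\|\nabla a\|_2\|c\|_{4,2}\big)\|\phi\|_Z.\label{bZ}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{binf} follows from the Cauchy--Schwarz inequality and
\eqref{west}. Let $\phi\in Z$. For a.e.\ $\xx^H$, the functions $w[a]$, $c$ and
$\phi$ belong to $H^1(-h,h)$, and integration by parts in $z$ turns the inner
integral into
\[
\int_{-h}^h\big[(a\cdot\nabla_H)c\cdot\phi+(\nabla_H\cdot a)\,c\cdot\phi
-w[a]\,c\cdot\partial_z\phi\big]dz.
\]
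The $L^1(M)$ norm of this function is at most
\[
C\big(\|a\|_{4,2}\|\nabla c\|_2+\|\nabla a\|_2\|c\|_{4,2}\big)\|\phi\|_{4,\infty}
+\|w[a]\|_{2,\infty}\|c\|_{4,2}\|\partial_z\phi\|_{4,2},
\]
and \eqref{bZ} follows from \eqref{agm} and \eqref{west}.
\end{proof}

Let $J_n$ be convolution with the $n$-th product Fej\'er kernel on $\Omega$.
This kernel is an even, nonnegative trigonometric polynomial of integral one.
Thus $J_n$ is self-adjoint, has finite rank, commutes with derivatives and
preserves $\HH$. It is a contraction on $L^2$, $H^1$, $L^{4,2}$, $Z$ and
$L^\infty$. As $n\to\infty$, $J_nf\to f$ strongly in the first four spaces and
weakly-$*$ in the last.

Finally, we recall the global regularity theorem of Cao--Titi \cite{CT}. For
the periodic setting and the higher regularity, see Petcu--Wirosoetisno
\cite{PW} and Petcu \cite{PET}.

\begin{theorem}\label{thmCT}
For every $v_0\in H^1\cap\HH$, system \eqref{main1}--\eqref{bc} has a unique
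global strong solution
\[
v\in C([0,\infty);H^1\cap\HH)\cap L^2_{\rm loc}([0,\infty);H^2),\qquad
\partial_tv\in L^2_{\rm loc}([0,\infty);L^2).
\]
It is a weak solution, with equality in (iii) and (iv). If $v_0$ is smooth,
then $v$ is smooth on $\Omega\times[0,\infty)$.
\end{theorem}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Test (ii) of Definition \ref{def} with functions $\chi(t)\varphi(\xx)$ and use
the weak continuity in (i). This shows that a weak solution satisfies
\begin{equation}\label{weak}
(v(t),\varphi)=(v_0,\varphi)-\int_0^t\big[(\nabla v,\nabla\varphi)
+b(v,v,\varphi)+f_0(k\times v,\varphi)\big]d\tau
\end{equation}
for all $t\ge0$ and all smooth $\varphi\in\HH$. We set
$\varepsilon_0=1/(2C_1)$, with $C_1$ as in \eqref{binf}.

\begin{proposition}\label{propcomp}
Let $v_1$ and $v_2$ satisfy \eqref{weak}, and (i) and (iv) of Definition
\ref{def}, with the same $v_0$. Suppose that $v_1=\bar v+V$ is as in
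\eqref{dec}, and put $\delta=v_2-v_1$. Then
\begin{equation}\label{rel}
\frac12\|\delta(t)\|_2^2+\int_0^t\|\nabla\delta\|_2^2\,d\tau
\le\int_0^tb(\delta,\delta,v_1)\,d\tau\quad\text{for a.e. }t\in(0,T).
\end{equation}
If moreover $|V|\le\varepsilon_0$ a.e., then $v_1=v_2$ on $[0,T]$.
\end{proposition}

\begin{proof}
Let $E=L^2(0,T;H^1\cap\HH)\cap L^4(0,T;L^{4,2})$. By \eqref{lad}, we have
$v_1,v_2\in E$ and $\partial_z\bar v\in L^4(0,T;L^{4,2})$. Since
$\bar v=v_1-V$, it follows that $\bar v\in L^4(0,T;Z)$.

Fix $t\in(0,T)$ and write $B(a,c,\phi)=\int_0^tb(a,c,\phi)\,d\tau$. By Lemma
\ref{lem2}, $B$ is bounded on $E\times E\times L^4(0,T;Z)$ and on
$E\times E\times L^\infty(\Omega\times(0,T))$. In the second case it is the
integral of $\phi$ against the $L^1$ function $(u[a]\cdot\nabla)c$. Now
$J_nc\to c$ in $E$, $J_n\bar v\to\bar v$ in $L^4(0,T;Z)$, and $J_nV\to V$
weakly-$*$. Hence, for all $a,c\in E$,
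\begin{equation}\label{lim}
\lim_{n\to\infty}B(a,J_nc,v_1)=B(a,c,v_1)=\lim_{n\to\infty}B(a,c,J_nv_1).
\end{equation}
Taking $c=v_1$ and using \eqref{anti}, we find that $B(a,v_1,v_1)=0$.

Diagonalizing $J_n$ on $\HH$, we can write $(v_2,J_nv_1)$ as a finite sum
$\sum_j\lambda_j(v_1,e_j)(v_2,e_j)$ with smooth $e_j\in\HH$. Each factor is
absolutely continuous in time by \eqref{weak}. In the product rule the two
Coriolis terms cancel, and with \eqref{anti} we obtain
\begin{multline*}
(v_2(t),J_nv_1(t))+2\int_0^t(\nabla v_2,\nabla J_nv_1)\,d\tau\\
=(v_0,J_nv_0)+B(v_1,J_nv_2,v_1)-B(v_2,v_2,J_nv_1).
\end{multline*}
Letting $n\to\infty$ by means of \eqref{lim} gives
\begin{align*}
(v_2(t),v_1(t))+2\int_0^t(\nabla v_2,\nabla v_1)\,d\tau
&=\|v_0\|_2^2-B(\delta,v_2,v_1)\\
&=\|v_0\|_2^2-B(\delta,\delta,v_1).
\end{align*}
Subtracting this from the sum of the energy inequalities (iv) for $v_1$ and
$v_2$ proves \eqref{rel}.

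By \eqref{bZ}, \eqref{lad} and Young's inequality,
\begin{equation}\label{bbar}
|b(\delta,\delta,\bar v)|
\le C\|\delta\|_2^{\frac12}\|\delta\|_{H^1}^{\frac32}\|\bar v\|_Z
\le\frac14\|\delta\|_{H^1}^2+C\|\bar v\|_Z^4\|\delta\|_2^2.
\end{equation}
If $|V|\le\varepsilon_0$, then
$|b(\delta,\delta,V)|\le\frac12\|\delta\|_{H^1}^2$ by \eqref{binf}. Thus
\eqref{rel} yields
\[
\|\delta(t)\|_2^2\le C\int_0^t\big(1+\|\bar v\|_Z^4\big)\|\delta\|_2^2\,d\tau.
\]
By Gronwall's inequality and weak continuity, $\delta=0$ on $[0,T]$.
\end{proof}

\begin{corollary}[Regularity for positive time]\label{correg}
Let $v$ be a global weak solution. For a.e.\ $s>0$, we have
$v(s)\in H^1\cap\HH$, and $v$ coincides on $[s,\infty)$ with the strong
solution starting from $v(s)$.
\end{corollary}

\begin{proof}
By (iii), $\frac12\|v(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\,d\tau$ agrees a.e.\
with a nonincreasing function of $t$. So for a.e.\ $s$ we have
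$v(s)\in H^1\cap\HH$, and $v_2=v(s+\cdot)$ satisfies (iv) with initial data
$v(s)$. It also satisfies (i) and \eqref{weak}. Apply Proposition
\ref{propcomp} with $v_1$ the strong solution, $V=0$ and $T$ arbitrary.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
By Proposition \ref{propcomp}, any weak solution with the same initial data as
$v$ agrees with $v$ on $[0,T]$. Choose $s\in(0,T)$ at which Corollary
\ref{correg} applies to both. On $[s,\infty)$, both are the strong solution
starting from $v(s)$.
\end{proof}

\section{A priori estimates for smooth solutions}\label{sec4}

In this section $v$ is a smooth solution, $u=u[v]$, and $V_0$ is smooth. Let
$V$ be the smooth solution of the linear parabolic problem
\begin{equation}\label{eqV}
\partial_tV+(u\cdot\nabla)V-\Delta V+f_0k\times V=0,\qquad V|_{t=0}=V_0.
\end{equation}

\begin{proposition}[\textbf{Estimates on $V$}]\label{propV}
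For all $t\ge0$,
\[
\|V(t)\|_\infty\le\|V_0\|_\infty,\qquad
\|V(t)\|_2^2+2\int_0^t\|\nabla V\|_2^2\,d\tau=\|V_0\|_2^2.
\]
\end{proposition}

\begin{proof}
We have $(\partial_t+u\cdot\nabla-\Delta)|V|^2=-2|\nabla V|^2\le0$. The maximum
principle gives the first claim, and integration gives the second.
\end{proof}

\begin{proposition}[\textbf{Estimate on $\partial_z\bar v$}]\label{propz}
Let $\bar v=v-V$ and $\zeta=\partial_z\bar v$, and suppose that
$\|V_0\|_\infty\le m$ and $1+m^2+\|\zeta(0)\|_2^2\le R$. There is a constant
$C_2$ such that, if
\begin{equation}\label{small}
\int_0^T\|\nabla\bar v\|_2^2\,dt\le\frac1{2C_2R},
\end{equation}
then $\sup_{[0,T]}\|\zeta\|_2^2\le2R$ and
$\int_0^T\|\nabla\zeta\|_2^2\,dt\le3R$.
\end{proposition}

\begin{proof}
Subtract \eqref{eqV} from \eqref{main1} and differentiate in $z$. The pressure
drops out:
\[
\partial_t\zeta+(u\cdot\nabla)\zeta-\Delta\zeta+f_0k\times\zeta
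=(\nabla_H\cdot v)\zeta-(\partial_zv\cdot\nabla_H)\bar v.
\]
Put $G=\|\nabla\bar v\|_2$ and $D=\|\nabla\zeta\|_2$. Testing with $\zeta$ gives
\[
\frac12\frac d{dt}\|\zeta\|_2^2+D^2=Q(V)+Q(\bar v),
\]
where
\[
Q(a)=\int_\Omega\big[(\nabla_H\cdot a)|\zeta|^2
-(\partial_za\cdot\nabla_H)\bar v\cdot\zeta\big]d\xx.
\]
In $Q(V)$ we move the derivatives off $V$ and use Proposition \ref{propV}:
\[
Q(V)=\int_\Omega\big[(V\cdot\nabla_H)\bar v\cdot\partial_z\zeta
-(V\cdot\nabla_H)\zeta\cdot\zeta\big]d\xx\le2mGD.
\]
Since $\zeta$ has zero vertical mean, $\|\zeta\|_{H^1}\le CD$. So by
\eqref{agm} and \eqref{lad},
\begin{align*}
Q(\bar v)&\le C\int_\Omega|\nabla_H\bar v||\zeta|^2d\xx
\le C\|\nabla_H\bar v\|_{2,\infty}\|\zeta\|_{4,2}^2\\
&\le C\big(G+G^{\frac12}D^{\frac12}\big)\|\zeta\|_2D.
\end{align*}
By Young's inequality,
\[
Q(V)+Q(\bar v)\le\tfrac12D^2+CG^2\big(m^2+\|\zeta\|_2^2+\|\zeta\|_2^4\big).
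\]
Hence $y=1+m^2+\|\zeta\|_2^2$ satisfies
\[
y'+D^2\le C_2G^2y^2.
\]
Dividing by $y^2$ and using \eqref{small}, we get
$1/y\ge1/R-1/(2R)$, that is $y\le2R$, on $[0,T]$. Integration then gives
$\int_0^TD^2dt\le R+2R$.
\end{proof}

\section{Proof of Theorem \ref{thmain}}\label{sec5}

\begin{proof}[\textbf{Proof of Theorem \ref{thmain}}]
(i) Let $v_n$ be the smooth solution with initial data $J_nv_0$, given by
Theorem \ref{thmCT}. Let $V_n$ solve \eqref{eqV} with $u=u[v_n]$ and initial
data $J_nV_0$. Consider the pairs $F_n=(v_n,V_n)$ and $F_0=(v_0,V_0)$. By the
energy identity for $v_n$ and Proposition \ref{propV},
\begin{equation}\label{en}
\|F_n(t)\|_2^2+2\int_0^t\|\nabla F_n\|_2^2\,d\tau\le\|F_0\|_2^2,\qquad
\|V_n(t)\|_\infty\le\|V_0\|_\infty.
\end{equation}

\emph{Step 1. Passage to the limit.} This is the usual compactness argument.
By the equations, \eqref{anti}, \eqref{west} and \eqref{en}, the time
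derivative of $(v_n,\varphi)$ for smooth $\varphi\in\HH$, and that of
$(V_n,\varphi)$ for any smooth $\varphi$, are bounded by
$1+\|\nabla v_n\|_2$ times a constant independent of $n$ and $t$. These
functions are therefore equicontinuous. By the Arzel\`a--Ascoli theorem, along
a subsequence,
\[
F_n\to F=(v,V)\quad\text{in }C([0,T];L^2_w)\text{ and weakly in }L^2(0,T;H^1)
\]
for every $T$, with $F(0)=F_0$. The bound in $L^2(0,T;H^1)$ controls the tails
of the Fourier series, so $F_n\to F$ strongly in $L^2(\Omega\times(0,T))$.

Since $u[v_n]\rightharpoonup u[v]$ in $L^2(\Omega\times(0,T))$, we can pass to
the limit in (ii) of Definition \ref{def}, with the nonlinear term written as
$-\int_\Omega(u[v_n]\cdot\nabla)\varphi\cdot v_n\,d\xx$. Properties (iii) and
(iv) follow from the strong convergence and weak lower semicontinuity. Thus $v$
is a global weak solution. By \eqref{en}, $\|V(t)\|_\infty\le\|V_0\|_\infty$
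for all $t$.

\emph{Step 2. Short times.} Put $\bar v_n=v_n-V_n$, $\bar v=v-V$,
$m=\|V_0\|_\infty$ and $R=1+m^2+\|\partial_z\bar v_0\|_2^2$. By \eqref{en} and
the weak convergence $F_n(T)\rightharpoonup F(T)$,
\[
\limsup_{n\to\infty}\int_0^T\|\nabla\bar v_n\|_2^2\,dt
\le\limsup_{n\to\infty}2\int_0^T\|\nabla F_n\|_2^2\,dt
\le\|F_0\|_2^2-\|F(T)\|_2^2.
\]
As $F$ is weakly continuous, $\liminf_{T\to0}\|F(T)\|_2\ge\|F_0\|_2$. We can
therefore fix $T>0$ such that the right-hand side is less than $1/(2C_2R)$.
Since $\bar v_n(0)=J_n\bar v_0$, Proposition \ref{propz} applies to
$\bar v_n$ for all large $n$. In the limit we obtain
\[
\partial_z\bar v\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\]

\emph{Step 3. All times.} By Corollary \ref{correg}, $v$ is a strong solution
on $[s,\infty)$ for some $s\in(0,T)$. In particular,
$\partial_zv\in L^\infty_{\rm loc}([s,\infty);L^2)\cap
L^2_{\rm loc}([s,\infty);H^1)$. Take a smooth function $\chi(t)$ with values in
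$[0,1]$, equal to $1$ on $[0,s]$ and to $0$ on $[T,\infty)$. Then
\[
v=\big[\chi\bar v+(1-\chi)v\big]+\chi V
\]
is a decomposition with all the required properties.

(ii) This follows from (i) and Theorem \ref{thm1}.
\end{proof}

\begin{remark}
Neither Theorem \ref{thmain} nor its counterpart in \cite{LT} asserts that the
two parts lie in $\HH$, but this is easily arranged. The function $V$ is even
in $z$ by the symmetry of \eqref{eqV}. Moving its vertical mean to $\bar v$
puts both parts in $\HH$, leaves $\partial_z\bar v$ unchanged, and at most
doubles $\|V\|_\infty$.
\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{sec6}

Smallness was used only to absorb $b(\delta,\delta,V)$ in \eqref{rel}. The high
vertical frequencies of $\delta$ contribute little to $w[\delta]$, while the
low ones can be estimated as for the two-dimensional Navier--Stokes equations.
The related idea of measuring $\delta$ in a norm that is weaker in $z$ is used
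in \cite{LLTW2}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
It suffices to prove that $\delta=0$ in Proposition \ref{propcomp} when
$|V|\le m$, for an arbitrary $m>0$. Let $P$ be the orthogonal projection onto
the vertical modes $e^{i\pi jz/h}$ with $|j|\le N$. It preserves $\HH$,
commutes with $J_n$ and with derivatives, and satisfies
$\|Pf\|_Z\le C_N\|f\|_{4,2}$.

The function $w[\delta-P\delta]$ is odd in $z$, and its vertical derivative
$-\nabla_H\cdot(\delta-P\delta)$ contains only modes with $|j|>N$. Hence
\[
\|w[\delta]\|_2\le C\|\nabla P\delta\|_2+CN^{-1}\|\nabla\delta\|_2.
\]
Fix $N$ large in terms of $m$ and $h$. Then the first inequality in
\eqref{binf} and Young's inequality give
\begin{equation}\label{high}
|b(\delta,\delta,V)|\le\frac14\|\nabla\delta\|_2^2
+Cm^2\big(\|\delta\|_2^2+\|\nabla P\delta\|_2^2\big).
\end{equation}

Next, apply the product rule to $(\delta,J_nP\delta)$, as in the proof of
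Proposition \ref{propcomp}. Since $P\delta\in L^4(0,T;Z)$, we may let
$n\to\infty$ to get
\[
\frac12\|P\delta(t)\|_2^2+\int_0^t\|\nabla P\delta\|_2^2\,d\tau
=-B(\delta,v_1,P\delta)-B(v_2,\delta,P\delta).
\]
By \eqref{bZ}, \eqref{lad} and Young's inequality, for every $\eta>0$,
\begin{align*}
\int_0^t\|\nabla P\delta\|_2^2\,d\tau
&\le C_N\sum_{i=1}^2\int_0^t\big(\|\nabla v_i\|_2\|\delta\|_{4,2}
+\|v_i\|_{4,2}\|\nabla\delta\|_2\big)\|\delta\|_{4,2}\,d\tau\\
&\le\eta\int_0^t\|\delta\|_{H^1}^2\,d\tau
+C_{N,\eta}\int_0^tg\,\|\delta\|_2^2\,d\tau,
\end{align*}
where $g=\sum_{i=1}^2(\|\nabla v_i\|_2^2+\|v_i\|_{4,2}^4)\in L^1(0,T)$. Choose
$\eta$ so that $Cm^2\eta\le\frac14$, with $C$ as in \eqref{high}. Inserting
this estimate, \eqref{high} and \eqref{bbar} into \eqref{rel}, we arrive at
\[
\|\delta(t)\|_2^2\le C_m\int_0^t\big(1+g+\|\bar v\|_Z^4\big)\|\delta\|_2^2\,d\tau.
\]
Gronwall's inequality gives $\delta=0$ on $[0,T]$.
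\end{proof}

\end{document}
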